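\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip12pt}

\begin{document}

\begin{center}
{\LARGE\bf Level Martingales and Profile of\\[4pt] Binary Search Trees: an Elementary Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Chauvin, Klein, Marckert and Rouault showed that the normalized profile of the random binary search tree converges almost surely, uniformly on compact subsets of the supercritical range. We give a short real-variable proof, based on one martingale inequality and one double counting.
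\end{abstract}

\vskip 3mm
{\bf A.M.S. Classification.} {\tt 60C05, 60G42, 60F15, 68W40.}

\section{Introduction}

Let $U_k(n)$ be the number of leaves at depth $k$ in the random binary search tree (BST) with $n$ keys. This paper compares two objects built from these numbers.\\
$\bullet$ The normalized profile $U_k(n)/\E U_k(n)$ looks at one level at a time.\\
$\bullet$ The martingale $\M_n(z)$ of Jabbour-Hattab \cite{Jab} is the polynomial $\sum_k U_k(n)z^k$ divided by its mean. It mixes all levels, and has a limit $\M_\infty(z)$.

The main theorem of Chauvin, Klein, Marckert and Rouault \cite{CKMR} says that the first object is a.s.\ close to $\M_\infty(k/(2\log n))$, uniformly when $k/\log n$ stays in a compact subset of $(c',c)=(0.373\ldots,\,4.311\ldots)$. The proofs known to us control the random polynomial on circles of the complex plane, and then recover its coefficients by Fourier inversion.

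Our aim is to prove the whole theorem by working on the coefficients directly. The random profile satisfies the same linear recurrence as its mean, up to a residual which is a martingale at each level. Solving the recurrence writes both objects as weighted sums of the same residuals. The residuals are small, and the weights of the first sum converge to those of the second, so dominated convergence applies. We need no continuous-time embedding, no complex analysis, no local limit theorem and no asymptotic formula for $\E U_k(n)$. The only result we quote is Burkholder's inequality.

Section \ref{model} gives the model and solves the recurrence. Section \ref{marti} bounds the residuals. In Section \ref{prof} we review earlier work and prove the theorem.

\section{The model}\label{model}

\subsection{Binary search trees}

Under the random permutation model, the BST process $(\T_n)_{n\ge0}$ is the following Markov chain. The tree $\T_0$ is a single leaf, at depth $0$. To get $\T_{n+1}$, choose one of the $n+1$ leaves of $\T_n$ uniformly and give it two children. Let $d_n$ be the depth of the chosen leaf, let $\F_n=\sigma(\T_0,\dots,\T_n)$, and put $U_{-1}(n)=0$. Then
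\begin{equation}\label{dyn}
\begin{gathered}
\delta_k(n):=U_k(n+1)-U_k(n)=2\cdot{\bf 1}_{\{d_n=k-1\}}-{\bf 1}_{\{d_n=k\}},\\
\PP(d_n=k\,|\,\F_n)=\frac{U_k(n)}{n+1}.
\end{gathered}
\end{equation}
The polynomial $W_n(z):=\sum_k U_k(n)z^k$ thus satisfies $\E[W_{n+1}(z)\,|\,\F_n]=\frac{n+2z}{n+1}W_n(z)$. This gives the BST martingale
\[
\M_n(z):=\frac{W_n(z)}{C_n(z)},\qquad C_n(z):=\E W_n(z)=\prod_{j=0}^{n-1}\frac{j+2z}{j+1}.
\]

For $1\le m\le n$ we set
\begin{equation}\label{defP}
P_{m,n}(z):=\prod_{j=m}^{n-1}\Big(1+\frac{2z}{j}\Big)=:\sum_{k\in\mathbb Z}e_k(m,n)z^k,\qquad P_n:=P_{1,n}.
\end{equation}
The coefficient $e_k(m,n)$ is positive for $0\le k\le n-m$ and zero otherwise. We have $P_n=P_mP_{m,n}$ and
\begin{equation}\label{mean}
nC_n(z)=2zP_n(z),\qquad\hbox{that is,}\qquad n\,\E U_k(n)=2e_{k-1}(1,n).
\end{equation}
For fixed $s>0$, taking logarithms in (\ref{defP}) yields
\begin{equation}\label{growth}
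P_n(s)=n^{2s}e^{O(1)},\qquad\hbox{and so}\qquad \E\, s^{d_n}=\frac{C_n(s)}{n+1}=O(n^{2s-2}).
\end{equation}

The constants $c'<c$ are the two roots of $x\log(x/2)-x+2=1$. With $z_c^-=c'/2$ and $z_c^+=c/2$, convexity gives, for $z>0$,
\begin{equation}\label{range}
z\in(z_c^-,z_c^+)\iff 1+2z\log z<2z.
\end{equation}

\subsection{Level martingales and connection}

The mean profile obeys the Quicksort-type recurrence $n\,\E U_k(n)=2\sum_{m<n}\E U_{k-1}(m)$. With a toll term added, this recurrence is the standard tool for the higher moments of the profile (Drmota--Hwang \cite{DH}, Fuchs--Hwang--Neininger \cite{FHN}). We apply it to the sample path, so that the toll is the random residual
\[
R_k(n):=nU_k(n)-2\sum_{m=0}^{n-1}U_{k-1}(m),\qquad k\ge0,\ n\ge1.
\]
Write $\RR_n(z):=\sum_k R_k(n)z^k$.

\begin{prop}\label{connection}
\begin{itemize}
\item[1)] For each $k$, the sequence $(R_k(n))_{n\ge1}$ is a martingale, with $R_k(1)=0$ and
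\begin{equation}\label{incr}
R_k(n+1)-R_k(n)=(n+1)\big(\delta_k(n)-\E[\delta_k(n)\,|\,\F_n]\big).
\end{equation}
\item[2)] For each $n\ge1$,
\begin{equation}\label{solve}
nW_n(z)=2zP_n(z)+2z\sum_{m=1}^{n-1}\frac{\RR_m(z)}{m}\,P_{m+1,n}(z)+\RR_n(z).
\end{equation}
\end{itemize}
\end{prop}

\proof 1) We have $U_k(1)=2U_{k-1}(0)$. By (\ref{dyn}), both sides of (\ref{incr}) are equal to $(n+1)\delta_k(n)+U_k(n)-2U_{k-1}(n)$.

2) Let $S_n=W_0+\dots+W_{n-1}$. By definition $nW_n=2zS_n+\RR_n$, hence
\[
S_{n+1}=\Big(1+\frac{2z}{n}\Big)S_n+\frac{\RR_n}{n},\qquad S_1=1.
\]
By induction $S_n=P_n+\sum_{m=1}^{n-1}m^{-1}\RR_mP_{m+1,n}$, which gives (\ref{solve}).\QED

We read (\ref{solve}) in two ways, using (\ref{mean}) each time. Dividing it by $2zP_n(z)$ gives
\begin{equation}\label{A}
\M_n(z)=1+\sum_{m=1}^{n-1}\sum_{l\ge0}\frac{R_l(m)}{m}\,\frac{z^l}{P_{m+1}(z)}+\frac{\RR_n(z)}{2zP_n(z)}.
\end{equation}
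Taking the coefficient of $z^k$, for $1\le k\le n$, and dividing by $2e_{k-1}(1,n)$ gives
\begin{equation}\label{B}
\frac{U_k(n)}{\E U_k(n)}=1+\sum_{m=1}^{n-1}\sum_{l\ge0}\frac{R_l(m)}{m}\,G_{n,k-1}(m+1,l)+\frac{R_k(n)}{2}\,G_{n,k-1}(n,k-1),
\end{equation}
with the deterministic weights
\[
G_{n,k}(m,l):=\frac{e_{k-l}(m,n)}{e_k(1,n)},\qquad 0\le k<n,\quad 1\le m\le n,\quad l\ge0.
\]

\section{Convergence of martingales}\label{marti}

\subsection{Level martingales}

Call an interval $(a,b)$, with $0<a<b$, {\it admissible} if
\begin{equation}\label{adm}
q-1+2b^q<2qa\qquad\hbox{for some }q\in(1,2].
\end{equation}
Every $z\in(z_c^-,z_c^+)$ lies in an admissible interval with rational endpoints. Indeed, the function $q\mapsto q-1+2z^q-2qz$ vanishes at $q=1$, where its derivative is negative by (\ref{range}). It is therefore negative at some $q\in(1,2]$, and it suffices to take $a<z<b$ close to $z$.

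The next lemma is the only probabilistic estimate of the paper. The idea of reaching the whole supercritical range through moments of order $q$ close to $1$ comes from Biggins \cite{Big}.

\begin{lem}\label{residual}
If $(a,b)$ is admissible, there exist $\varepsilon>0$ and an integrable random variable $X=X_{a,b}$ such that
\begin{equation}\label{key}
\sum_{l\ge0}|R_l(m)|\,b^l\le X\,m^{2a-\varepsilon}\qquad\hbox{for all }m\ge1.
\end{equation}
\end{lem}

\proof Let $q$ be as in (\ref{adm}). Burkholder's inequality \cite{Bur}, in its maximal form, provides a constant $\kappa_q$ such that every real martingale $(Y_m)_{m\ge1}$ with $Y_1=0$ satisfies
\[
\E\max_{m\le n}|Y_m|^q\le\kappa_q\,\E\Big[\Big(\sum_{m=1}^{n-1}|Y_{m+1}-Y_m|^2\Big)^{q/2}\Big]\le\kappa_q\sum_{m=1}^{n-1}\E|Y_{m+1}-Y_m|^q.
\]
The second inequality holds because $q\le2$.

Choose $B>b$ and $\beta=2a-\varepsilon<2a$ such that $\gamma:=q-1+2B^q<q\beta$, and put $s=B^q$. By (\ref{incr}) and Jensen's inequality,
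\[
\E|R_l(m+1)-R_l(m)|^q\le2^q(m+1)^q\,\E|\delta_l(m)|^q,
\]
and by (\ref{dyn}), $\sum_l s^l|\delta_l(m)|^q=(1+2^qs)s^{d_m}$. We apply Burkholder's inequality at each level $l$, sum with the weights $s^l$, and use (\ref{growth}):
\[
\sum_{l\ge0}s^l\,\E\max_{m\le n}|R_l(m)|^q\le\kappa_q2^q(1+2^qs)\sum_{m=1}^{n-1}(m+1)^q\,\E\,s^{d_m}=O(n^{\gamma}).
\]
Let $Z:=\sup_{l\ge0,\,m\ge1}B^lm^{-\beta}|R_l(m)|$. Grouping the values of $m$ in blocks $[2^{i-1},2^i]$, we get
\[
\E Z^q\le\sum_{i\ge1}2^{-(i-1)q\beta}\sum_{l\ge0}s^l\,\E\max_{m\le2^i}|R_l(m)|^q<\infty,
\]
since $\gamma<q\beta$. Summing the bound $|R_l(m)|b^l\le Zm^\beta(b/B)^l$ over $l$ gives (\ref{key}), with $X=Z/(1-b/B)$.\QED

\subsection{The BST martingale}

From now on, $C$ denotes a finite deterministic constant which depends only on the intervals under consideration, and may change from line to line.

\begin{cor}\label{limit}
Let $(a,b)$ be admissible. On the event $\{X<\infty\}$, the sequence $\M_n$ converges uniformly on $[a,b]$ to the continuous function
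\begin{equation}\label{series}
\M_\infty(z)=1+\sum_{m\ge1}\sum_{l\ge0}\frac{R_l(m)}{m}\,\frac{z^l}{P_{m+1}(z)},
\end{equation}
and $|\M_\infty-1|\le CX$ on $[a,b]$.
\end{cor}

\proof For $z\in[a,b]$ we have $z^l/P_m(z)\le b^l/P_m(a)\le Cb^lm^{-2a}$, by (\ref{growth}). By (\ref{key}), the inner sum in (\ref{A}) is then at most $CXm^{-1-\varepsilon}$ in absolute value, and the last term is at most $CXn^{-\varepsilon}$.\QED

Let $\Omega_0$ be the event that $X_{a,b}<\infty$ for all admissible intervals with rational endpoints. It has probability one. On $\Omega_0$, the limit $\M_\infty(z)$ exists simultaneously for all $z\in(z_c^-,z_c^+)$.

\begin{rem}\rm
The same proof works on $\{z\in\mathbb C:\Re z\ge a,\ |z|\le b\}$, where $|P_m(z)|\ge P_m(a)$. So $\M_n$ converges, a.s.\ and in $L^1$, uniformly on compact subsets of
\[
\bigcup_{1<q<2}\{z\in\mathbb C:\ q-1+2|z|^q<2q\,\Re z\}.
\]
This recovers Theorem 3.1 b) of \cite{CKMR}. We do not need it below.
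\end{rem}

\section{Convergence of profiles}\label{prof}

\subsection{Earlier approaches}

Chauvin, Drmota and Jabbour-Hattab \cite{CDJ} obtained the a.s.\ convergence of the normalized profile for $1.2\le k/\log n\le2.8$, from second moments of $W_n(z)$ at complex $z$. The full range was reached in \cite[Theorem 4.1]{CKMR}. That proof embeds the BST in the Yule process and uses Biggins' theorem \cite{Big} on complex martingales, together with a continuous-time version of his estimate on whole circles. It concludes with Fourier inversion, the local limit theorem for the Poisson law, and Hwang's asymptotics \cite{Hw} for Stirling numbers.

Complex martingales and inversion are also the basis of the later extensions by Schopp \cite{Sch}, Kabluchko, Marynych and Sulzbach \cite{KMS}, S\'enizergues \cite{Sen} and Kammerer \cite{Kam}. In \cite{KMS} they give complete asymptotic expansions, which we do not attempt here. The contraction method \cite{FHN,DJN} gives convergence in distribution. Devroye and Hwang \cite{DeH} derive a.s.\ results from moment bounds, for the width and for levels near the mode.

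\subsection{Main result}

\begin{theo}[Chauvin, Klein, Marckert, Rouault]\label{main}
With probability one, every compact set $K\subset(c',c)$ satisfies
\[
\lim_{n\to\infty}\ \sup_{k:\ k/\log n\in K}\ \Big|\frac{U_k(n)}{\E U_k(n)}-\M_\infty\Big(\frac{k}{2\log n}\Big)\Big|=0.
\]
\end{theo}

A supremum over an empty set is read as $0$. The proof also shows that, for each $K$, the supremum tends to $0$ in $L^1$.
\medskip

\proof We compare (\ref{B}) with (\ref{series}) term by term, using a deterministic lemma which is proved in the next subsection.

\begin{lem}\label{kernel}
\begin{itemize}
\item[a)] Fix $m\ge1$ and $l\ge0$. If $n\to\infty$ and $k/(2\log n)\to z\in(0,\infty)$, then
\[
G_{n,k}(m,l)\longrightarrow\frac{z^l}{P_m(z)}.
\]
\item[b)] Let $0<a<b$ and let $J\subset(a,b)$ be a compact interval. There exist $C$ and $n_0$ such that, whenever $n\ge n_0$ and $k/(2\log n)\in J$,
\[
G_{n,k}(m,l)\le C\,b^l\,m^{-2a}\qquad\hbox{for all }1\le m\le n,\ l\ge0.
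\]
\end{itemize}
\end{lem}

We work on $\Omega_0$. The compact set $K/2\subset(z_c^-,z_c^+)$ is covered by finitely many compact intervals $J$, each contained in an admissible interval $(a,b)$ with rational endpoints. It is enough to show, for one such $J$, that
\[
\Delta_n:=\sup_{k:\ k/(2\log n)\in J}\ \Big|\frac{U_k(n)}{\E U_k(n)}-\M_\infty\Big(\frac{k}{2\log n}\Big)\Big|\longrightarrow0.
\]

Apply Lemma \ref{kernel} b) to a slightly larger compact subinterval of $(a,b)$, to allow for the shift from $k$ to $k-1$. For $n$ beyond a deterministic threshold and $k/(2\log n)\in J$, the term of index $(m,l)$ in (\ref{B}) is bounded in absolute value by $C|R_l(m)|b^lm^{-1-2a}$. This bound depends neither on $n$ nor on $k$, and by (\ref{key}) it is summable:
\begin{equation}\label{dom}
\sum_{m\ge1}\sum_{l\ge0}|R_l(m)|\,b^l\,m^{-1-2a}\le X\sum_{m\ge1}m^{-1-\varepsilon}<\infty.
\end{equation}
In the same way, the last term of (\ref{B}) is bounded by
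\begin{equation}\label{last}
C\,|R_k(n)|\,b^{k}\,n^{-2a}\le CXn^{-\varepsilon}.
\end{equation}

For large $n$, let $k=k(n)$ attain the supremum $\Delta_n$. Any subsequence has a further subsequence along which $k/(2\log n)$ tends to some $z\in J$. Along it, by Lemma \ref{kernel} a), each term of the double sum in (\ref{B}) tends to the corresponding term of (\ref{series}). By (\ref{dom}), (\ref{last}) and dominated convergence,
\[
\frac{U_k(n)}{\E U_k(n)}\longrightarrow\M_\infty(z).
\]
Since $\M_\infty$ is continuous, $\M_\infty(k/(2\log n))$ has the same limit. Hence $\Delta_n\to0$ on $\Omega_0$.

Finally, (\ref{dom}), (\ref{last}) and Corollary \ref{limit} give $\Delta_n\le CX$ beyond the same threshold. As $X$ is integrable, $\E\Delta_n\to0$ as well.\QED

\subsection{Proof of Lemma \ref{kernel}}

Up to normalization, $G$ is the Martin kernel of the triangle of Stirling numbers of the first kind, and its limit a) is known (see Gnedin--Pitman \cite{GP}). We derive both a) and b) from a classical double counting for elementary symmetric functions.

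The number $e_i(m,n)$ is the sum of the weights $w(A)=\prod_{j\in A}(2/j)$ over the subsets $A$ of $I=\{m,\dots,n-1\}$ with $i$ elements. Counting these subsets with one marked element gives, for $i\ge1$,
\[
i\,e_i(m,n)=\sum_{A\subset I,\ |A|=i-1}w(A)\sum_{j\in I\setminus A}\frac2j.
\]
The inner sum lies between $\sum_{j=m+i-1}^{n-1}2/j$ and $\sum_{j=1}^{n-1}2/j$. Therefore
\begin{equation}\label{ratio}
2\log\Big(\frac{n}{m+i}\Big)\,e_{i-1}(m,n)\ \le\ i\,e_i(m,n)\ \le\ 2(1+\log n)\,e_{i-1}(m,n).
\end{equation}
We also use the identity $P_n=P_mP_{m,n}$, in the form
\begin{equation}\label{conv}
e_i(1,n)=\sum_{j=0}^{m-1}e_j(1,m)\,e_{i-j}(m,n).
\end{equation}

a) By (\ref{ratio}), $e_{i-1}(m,n)/e_i(m,n)\to z$ when $k-i$ is fixed. So $e_{k-j}(m,n)/e_k(m,n)\to z^j$ for each fixed $j\ge0$. Dividing the finite sum (\ref{conv}), with $i=k$, by $e_k(m,n)$, we get $e_k(1,n)/e_k(m,n)\to P_m(z)$. Hence
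\[
G_{n,k}(m,l)=\frac{e_{k-l}(m,n)}{e_k(m,n)}\cdot\frac{e_k(m,n)}{e_k(1,n)}\longrightarrow\frac{z^l}{P_m(z)}.
\]

b) Write $e_i=e_i(1,n)$ and choose $\alpha$ with $a<\alpha<\min J$. For $n$ large enough, uniformly in $k/(2\log n)\in J$, (\ref{ratio}) gives
\begin{align*}
e_{i-1}&\le\frac{k}{2\log(n/(k+1))}\,e_i\le b\,e_i&&\hbox{for }i\le k,\\
e_i&\le\frac{2(1+\log n)}{k}\,e_{i-1}\le\alpha^{-1}e_{i-1}&&\hbox{for }i>k.
\end{align*}
(The first line is trivial for $i\le0$.) Let $j,l\ge0$. By iteration, $e_{k+j-l}/e_k$ is at most $b^{l-j}$ if $j\le l$, and at most $\alpha^{l-j}$ if $j\ge l$. Since $\alpha<b$, it is at most $b^l\alpha^{-j}$ in both cases. Keeping a single term of (\ref{conv}), with $i=k+j-l$, we obtain
\[
e_j(1,m)\,G_{n,k}(m,l)\le\frac{e_{k+j-l}}{e_k}\le b^l\alpha^{-j}.
\]
Multiply by $a^j$ and sum over $j\ge0$:
\[
P_m(a)\,G_{n,k}(m,l)\le\frac{b^l}{1-a/\alpha}.
\]
By (\ref{growth}), $1/P_m(a)\le Cm^{-2a}$, and b) follows.\QED

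\end{document}
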